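# Optimal control of atomic transport using many resonances at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in an optical lattice are driven by a weak running wave of amplitude $\varepsilon$, whose phase is the only control. We prove that the energy shells of the well can be put in any prescribed order, with arbitrarily small error, in time $O(\varepsilon^{-4/3})$. Only a layer next to the separatrix, 0.34% of the area of the well, is excluded. A stationary ensemble below this layer can therefore be localized with the highest efficiency that Liouville's theorem allows. The exponent is sharp: no modulation is faster, and adiabatic modulations need a time of order at least $\varepsilon^{-3/2}$. The scheme uses fast, phase-coherent sawtooth sweeps, which create of order $\varepsilon^{-2/3}$ moving resonances. Its efficiency persists in the semiclassical limit.

## 1. Introduction

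A weak field can move an ensemble of oscillators far in energy if its frequency follows theirs. Makarov, Uleysky and Prants [1] applied this effect, autoresonance, to atoms in an optical lattice. In their simulations one adiabatic cycle put about 28% of a wavepacket into the lower half of the well, and later cycles spread the packet again. Two questions remain: what fraction can be localized, and how quickly?

Transport by a moving resonance, and the displacement of the particles it passes, are well known in accelerators [2] and plasmas [3]. Efficiencies near 100% have been obtained for states that fit inside one resonance [4, 5]. Such a resonance has area only $O(\sqrt\varepsilon)$.

For a broad ensemble, Liouville's theorem limits the efficiency to that of Gardner's restacking [6], which puts the densest parts of phase space at the lowest energies. Known ways of restacking use large deformations of the Hamiltonian [7, 8], idealized diffusive exchanges [9], or controls of unrestricted size [10].

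Here we reach Gardner's limit with the weak wave of [1], and find the optimal order of the time required. We are not aware of an earlier proof of either statement for such a drive. Our construction reduces the motion to a standard map [11] with a constant force, whose accelerating islands are familiar in atom optics [12]. The action scale $\varepsilon^{2/3}$ that appears is that of Dupree's resonance broadening [13].

## 2. Basic equations

In the units of [1] the Hamiltonian is

$$
H=H_0+\varepsilon\cos(x-\phi(t)),\qquad H_0=\frac{p^2}{2}-\cos x,\qquad 0<\varepsilon\le1, \tag{1}
$$

with $x$ taken modulo $2\pi$. The classical flow $\Phi_T$ preserves area.

Inside the well we use action–angle variables $(I,\theta)$. In terms of the complete elliptic integrals, with $k^2=(1+H_0)/2$,

$$
I=\frac8\pi\left[\mathbf E(k)-(1-k^2)\mathbf K(k)\right],\qquad \omega(I)=\frac{\pi}{2\mathbf K(k)},\qquad \omega'(I)<0 .
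$$

Count $\theta$ from the right turning point. Then $\sin x$ is even in $\theta$, positive for $|\theta|<\pi/2$, and changes sign under $\theta\to\theta+\pi$. Hence

$$
\sin x=\sum_{l\ \mathrm{odd}}g_l(I)e^{il\theta},\qquad g_{\pm1}=\tfrac12c(I)>0 .
$$

By analyticity, the Fourier coefficients used below and their $I$-derivatives decay exponentially, uniformly on compact subintervals of $(0,8/\pi)$.

Define $I_*$ by $\omega(I_*)=1/3$, and put $\mathcal W=\{I<I_*\}$. This region extends to $H_0\approx0.997$ and covers 99.66% of the well. In $\mathcal W$, a force $\propto\cos x$ with frequency below 1 resonates only with the first harmonic.

Phase modulation can imitate such a force.

**Lemma 1.** Let $u$ be smooth on $[0,T]$ with $|u|\le\varepsilon/2$. The flow of

$$
H_u=H_0+u(t)\sin x \tag{2}
$$

is a limit, uniform on compact sets, of flows of (1) with smooth $\phi$.

*Proof.* Choose a smooth $z(t)$ with $\varepsilon J_1(z)=u$, where $J_1$ is the Bessel function. Put $\phi=\pi/2+Nt-z(t)\sin Nt$. As $N\to\infty$, $e^{i\phi}$ converges weakly to $iJ_1(z)$. The force is linear in $(\cos\phi,\sin\phi)$ and Lipschitz in $x$, so the flows converge by Gronwall's inequality. ∎

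## 3. Classical dynamics

### 3.1 Main results

Fix $-1<E_1<E_2<1$. Let $\mathcal F$ be the area of the set of points with $H_0\ge E_2$ at time 0 and $H_0\le E_1$ at time $T$.

**Theorem 1.**

(a) For every measurable $\phi$, $\mathcal F\le C\varepsilon^{4/3}T$, where $C$ depends only on $E_1,E_2$.

(b) Suppose that $[0,T]$ consists of cycles, all but the last of length at least $1/\varepsilon$, and that $|\ddot\phi|\le M\varepsilon$ within each cycle. Then $\mathcal F\le C_M\varepsilon^{3/2}T$.

Part (b) covers the modulation of [1]. It also covers single-frequency autoresonance generally, where trapping requires a chirp rate $O(\varepsilon)$.

A *restacking* is a map $R$ that cuts $(0,I_*)$ into finitely many intervals and reorders them by translations.

**Theorem 2.** For every restacking $R$ and every $\eta>0$ there is a constant $C$ with the following property. For each $\varepsilon\in(0,1]$, some smooth $\phi$ of duration $T\le C\varepsilon^{-4/3}$ gives

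$$
|I(\Phi_Tz)-R(I(z))|<\eta
$$

for all $z\in\mathcal W$ outside a set of area less than $\eta$.

**Corollary 1.** Let the part of an ensemble lying in $\mathcal W$ have action density $\rho\in L^1(0,I_*)$, and let $\rho^*$ be its decreasing rearrangement. For every $\eta>0$, a modulation of duration at most $C\varepsilon^{-4/3}$, with $C=C(\rho,\eta)$, gives

$$
\operatorname{Prob}\{I(T)<I_c\}\ \ge\ \int_0^{I_c}\rho^*\,dI-\eta\qquad\text{for all } I_c\le I_*. \tag{3}
$$

If the ensemble is stationary and lies in $\mathcal W$, no Hamiltonian evolution can exceed the integral in (3). If, in addition, $\rho$ is bounded and $\rho\ne\rho^*$, then for small $\eta$ every modulation achieving (3) has $T\ge c\,\varepsilon^{-4/3}$.

The exponent has a simple heuristic origin. A sweep lasting $1/h$ changes the action by about $\varepsilon h^{-1/2}$. Periodic repetition creates resonances with spacing of order $h$, and they hold atoms when the change per sweep is also of order $h$. Thus $h\sim\varepsilon^{2/3}$, and the transport speed is $h^2\sim\varepsilon^{4/3}$.

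### 3.2 Proof of Theorem 1

Let $\chi$ be a smooth function of $H_0$, equal to 0 below $E_1$ and to 1 above $E_2$. Then $\mathcal F\le\int|\chi\circ\Phi_T-\chi|\,dx\,dp$. The integral is at most $C\varepsilon T$, so we may assume that $\varepsilon$ is small. We may also assume $T\ge c/\varepsilon$, since otherwise no orbit crosses the band.

Take compact action intervals $B\subset\operatorname{int}B'$ in $(0,8/\pi)$, with the band in the interior of $B$. Writing $e^{ix}=\sum a_k(I)e^{ik\theta}$, we have on $B'$

$$
\dot I=\varepsilon\operatorname{Im}\sum_k ka_k(I)e^{i(k\theta-\phi)},\qquad \dot\theta=\omega(I)+O(\varepsilon).
$$

**(a)** Consider a window $Q=[t_0,t_0+\ell]$ with $\ell\le\varepsilon^{-2/3}$. An orbit on which $\chi$ changes during $Q$ starts at some $I_0\in B$ and stays in $B'$. Put

$$
S_k(t)=\varepsilon\int_{t_0}^te^{i[k\omega(I_0)(t'-t_0)-\phi(t')]}dt',\qquad \Sigma(t)=\sum_{k\ne0}e^{-r|k|}|S_k(t)|,
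$$

where $r>0$ is such that $k^2(|a_k|+|a_k'|)\le Ce^{-r|k|}$ on $B'$. Since $\omega'\neq0$, Plancherel's theorem and Minkowski's inequality give

$$
\int_B\Sigma(t)^2\,dI_0\le C\varepsilon^2\ell. \tag{4}
$$

Call $Q$ *bad* for an orbit if $I_0\in B$ and either $\ell\,\Sigma(t_0+\ell)>1$ or $\ell\int_Q\Sigma^2dt>1$. By (4), the orbits for which $Q$ is bad occupy an area at most $C\varepsilon^2\ell^3$. Since $\Sigma\le C\varepsilon\ell$, sufficiently short windows are never bad.

Let $y=I-I_0$ and $\vartheta=\theta-\omega(I_0)(t-t_0)$. Then

$$
\dot y=\operatorname{Im}\sum ka_k(I)e^{ik\vartheta}\dot S_k,\qquad |\dot\vartheta|+|\dot I|\le C(|y|+\varepsilon).
$$

Integration by parts gives

$$
|y|\le C\Sigma+C\Upsilon,\qquad \Upsilon(t)=\int_{t_0}^t\Sigma\,(|y|+\varepsilon)\,dt'.
$$

Thus $\dot\Upsilon\le C\Sigma^2+C\Sigma\Upsilon+\varepsilon\Sigma$. If $Q$ is not bad, then $\int_Q\Sigma\,dt\le1$, and Gronwall's inequality gives $\Upsilon\le C/\ell$. So over a window that is not bad, $\chi$ changes by at most $C_0/\ell$.

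Now bisect bad windows repeatedly. Induction from the shortest windows gives, for every orbit,

$$
|\Delta_Q\chi|\le\frac{C_0}{|Q|}+\sum_{Q'}\frac{3C_0}{|Q'|},
$$

where the sum runs over the bad dyadic subwindows of $Q$, including $Q$ itself. Integrate over the orbits starting in $B$. Area preservation yields

$$
\int|\Delta_Q\chi|\le\frac C\ell+C\sum_{\ell'=2^{-n}\ell}\frac{\ell}{\ell'}\cdot\frac{\varepsilon^2\ell'^3}{\ell'}\le\frac C\ell+C\varepsilon^2\ell^2 .
$$

Divide $[0,T]$ into equal windows of length between $\frac12\varepsilon^{-2/3}$ and $\varepsilon^{-2/3}$. Each contributes $O(\varepsilon^{2/3})$, which proves (a).

**(b)** Regard $\chi$ as a function of $I$. Put $d_k=k\omega(I)-\dot\phi$ and

$$
W=\varepsilon\chi'(I)\operatorname{Re}\sum_k ka_k\frac{d_k}{d_k^2+\varepsilon}e^{i(k\theta-\phi)}=O(\sqrt\varepsilon).
$$

Within a cycle, $\dot d_k=O(|k|\varepsilon)$. Differentiating along an orbit gives

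$$
\Big|\frac d{dt}(\chi+W)\Big|\le C\,\mathbf 1_B(I)\sum_{k\neq0}e^{-r|k|}\Big(\frac{\varepsilon^2}{d_k^2+\varepsilon}+\varepsilon^{3/2}\Big).
$$

The phase-space integral of the right side is $O(\varepsilon^{3/2})$. There are $O(\varepsilon T)$ cycles, and the end values of $W$ contribute $O(\sqrt\varepsilon)$ for each. This proves (b). ∎

## 4. Localization scheme

By Lemma 1, it suffices to work with (2). We first construct a control that exchanges two adjacent intervals of action. Throughout, $\eta>0$ is small and fixed.

### 4.1 A kicked map

Consider the map

$$
\mathcal M:\quad P'=P+\alpha-K\sin X,\qquad X'=X+P', \tag{5}
$$

with $K=\mu^2$ and $\alpha=\gamma\mu^2$. Put

$$
\kappa=\frac{4\mu}{\pi^2},\qquad \kappa'=(1+2\eta)\kappa .
$$

For small $\gamma$ and $\mu$, the main island fills approximately a fraction $\kappa$ of each $2\pi\times2\pi$ cell.

**Lemma 2.** There are small $\gamma,\mu>0$ and integers $n_0,n_1$ with the following properties.

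(a) Let $U$ be a suitable bounded complex domain. Every real-analytic area-preserving map $F$ sufficiently close to $\mathcal M^{n_0}$ on $U$ has an invariant disc $D_F\subset U\cap\{|X|<\pi,\ |P|<2\mu\}$. Its area is at least $16\mu(1-2\eta)$, and its perimeter is uniformly bounded. For two such maps, $D_F$ lies within distance $C\sup_U|F-F'|$ of $D_{F'}$.

(b) Every orbit of $\mathcal M$ satisfies $(1-\kappa')(P_{n_1}-P_0)\le\alpha n_1-1$.

*Proof.* In the variables $(X,Y=P/\mu)$, the map (5) is an Euler step of length $\mu$ for

$$
\dot X=Y,\qquad \dot Y=\gamma-\sin X. \tag{6}
$$

**(a)** Let $F_0$ be the time-one map of (6) with $\gamma=0$. Choose a libration orbit $\Gamma$ with Diophantine rotation number that encloses an area greater than $16(1-\eta)$. The twist on $\Gamma$ is nonzero because $\omega'\ne0$.

We use the following form of the KAM theorem [14]. Suppose an analytic circle is invariant under an analytic exact symplectic map up to a sufficiently small error $e$, with Diophantine rotation number and nonzero twist. Then there is a true invariant circle with that rotation number at distance $O(e)$ in an analytic norm, and it is locally unique.

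Exactness is automatic for an area-preserving map of a disc. Applied to $\Gamma$, the theorem gives $\partial D_F$ for every $F$ near $F_0$. Applied to $\partial D_F$ as an approximately invariant circle of $F'$, it gives, with uniqueness, the Lipschitz bound. Finally, for $n_0=\lfloor1/\mu\rfloor$, $\mathcal M^{n_0}\to F_0$ on a complex neighbourhood of the disc as $\gamma,\mu\to0$.

**(b)** Take a large number $R_0$. We bound from below the number of steps between the first passages of $P=-R_0\mu$ and $P=2\pi-R_0\mu$.

*Near the resonance.* Along (6), the energy $e=Y^2/2-\cos X$ obeys $de/dX=\gamma$ and $\dot e=\gamma Y$. To go from $Y=-R_0$ to $Y=R_0$, it must fall from at least $e_1=R_0^2/2-1$ to 1, and later rise back. Put

$$
\mathcal J(e)=\frac1{2\pi}\int_0^{2\pi}\sqrt{2(e+\cos X)}\,dX .
$$

This function is concave, with $\mathcal J(1)=4/\pi$ and $\mathcal J(e_1)\ge R_0-4/R_0$.

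While $e$ traverses an interval $[e,e+2\pi\gamma]$ above 1, the angle $X$ makes one turn. The time $t$ spent on that turn satisfies

$$
\gamma t\ge2\pi\gamma\,\mathcal J'(e+2\pi\gamma)\ge\mathcal J(e+4\pi\gamma)-\mathcal J(e+2\pi\gamma).
$$

Summing over the descent and the ascent, the total time satisfies

$$
\gamma t\ge2R_0-8/R_0-2\mathcal J(1+2\pi\gamma).
$$

The Euler scheme converges on bounded time intervals, uniformly in the initial angle. Hence the number $n'$ of steps needed to reach $P=R_0\mu$ obeys

$$
\alpha n'\ge\mu\left[2R_0-8/R_0-2\mathcal J(1+2\pi\gamma)-o(1)\right],\qquad\mu\to0 .
$$

*Between resonances.* Put $G=P-\frac K2(\cos X\cot\frac P2+\sin X)$. Direct substitution gives

$$
G'-G=\alpha-\tfrac K2\cos X\left(\cot\tfrac{P'}2-\cot\tfrac P2\right)=\alpha+O(K^2/d^2),
$$

where $d=\operatorname{dist}(P,2\pi\mathbb Z)\ge R_0\mu/2$ and the implied constant is absolute. If $\gamma R_0^2$ is large, each increment lies between $\alpha/2$ and $2\alpha$. Also $|G-P|\le C\mu/R_0$, so the orbit keeps $d\ge R_0\mu/2$ until it reaches $2\pi-R_0\mu$.

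The accumulated error is at most $C(K/\gamma)\int_{R_0\mu/2}^\infty d^{-2}\,\mathrm dd\le C\mu/(\gamma R_0)$. This stage therefore takes $n''$ steps, where

$$
\alpha n''\ge2\pi-2R_0\mu-C\mu/(\gamma R_0)-O(\mu^2).
$$

Choose first $\gamma$ small, then $R_0$ large, then $\mu$ small. Adding the two estimates gives

$$
\alpha(n'+n'')\ge2\pi\left[1-(1+\eta)\kappa\right].
$$

The same bound holds in every cell. Counting complete crossings, every orbit satisfies

$$
[1-(1+\eta)\kappa](P_n-P_0)\le\alpha n+4\pi .
$$

Since $\kappa'>(1+\eta)\kappa$, assertion (b) follows for large $n_1$. ∎

### 4.2 Sawtooth sweeps

Fix $0<a<b<I_*$, and put $L=b-a$, $a_0=\min(\eta,a/2)$ and $\delta=\eta\kappa/40$. Let $0\le\beta(\sigma)\le1$ be smooth, supported in $(-\frac12,\frac12)$, and equal to 1 for $|\sigma|\le\frac12-\delta$.

There are two more small parameters: first $w$, and then $h\ll w$. Put $\Lambda=w/h$. Constants in $O(w)$, $O(w^2)$ and $O(wh)$ are independent of $w$ and $h$, provided $h$ is small enough for the given $w$. Other constants may depend on $w$, but never on $h$.

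Introduce a time $\tau$ and a moving centre $s$ by

$$
\frac{d\tau}{dt}=h|\omega'(s)|,\qquad\frac{ds}{d\tau}=-\alpha h .
$$

On the $n$th *sweep*, $\tau=n+\sigma$ with $|\sigma|\le\frac12$. The control is

$$
u=A\cos\psi,\qquad \psi=\int\omega(s)\,dt-\frac{\Lambda\sigma^2}2,\qquad A=2Kh^2\sqrt{\frac\Lambda{2\pi}}\,\frac{|\omega'(s)|}{c(s)}\,\beta(\sigma). \tag{7}
$$

Its frequency $\nu=\dot\psi=\omega(s)+\omega'(s)w\sigma$ is a sawtooth, and $A^2\le Cwh^3$ with $C$ independent of $w$.

A *pass* starts at $s=b-w$. It consists of the largest multiple of $n_0n_1$ sweeps for which $s$ remains at least $a+w$. It has $O(h^{-1})$ sweeps and lasts a time $O(h^{-2})$.

Put

$$
y=I-s,\qquad \Omega(y,s)=\frac{\omega(s+y)-\omega(s)}{\omega'(s)}=y+O(y^2).
$$

For integers $m$ with $\sigma_m=2\pi m/\Lambda$ satisfying $|\sigma_m|\le\frac12-2\delta$, define $y_m(s)$ by $\Omega(y_m,s)=2\pi hm$. The first two $s$-derivatives of $y_m$ are $O(w^2)$. Near the $m$th resonance we use

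$$
j=\frac{y-y_m(s)}h,\qquad \xi=\int\omega(s)\,dt-\theta-2\pi m\tau+\frac{\Lambda\sigma_m^2}2-\frac\pi4 .
$$

At the junctions between sweeps we make the further area-preserving change

$$
X=\xi+r_mj+\tfrac12\alpha r_m^2,\qquad P=j+\alpha\sigma_m,\qquad r_m=\sigma_m+\tfrac12 .
$$

**Lemma 3.** Consider orbits with $I$ in a small neighbourhood of $[a_0,I_*]$.

(a) During any sweep, $I$ changes by $O(h^{1/2})$. Over a complete sweep starting at $|y|\ge(\frac12+2\delta)w$, it changes by $O(h^2)$.

(b) Fix $n$ and a bounded set of $(X,P)$. The map over $n$ sweeps starting with centre $s$ equals $F_{m,s}+O(wh)$, where $F_{m,s}$ is real-analytic and area-preserving. On any fixed bounded complex set, uniformly in $m$ and $s$,

$$
F_{m,s}=\mathcal M^n+O(w),\qquad\partial_sF_{m,s}=O(w).
$$

*Proof.* The first assertion follows from $\dot I=O(h^{3/2})$.

*Removal of nonresonant terms.* The perturbation is $A\operatorname{Re}\sum_l g_le^{i(l\theta-\psi)}$. Put $d_l=l\omega(I)-\nu$. We have $\frac13<\nu\le\omega(a)<1$, while $3\omega\ge1$ on $\mathcal W$. Thus $|d_l|\ge\text{const}\cdot|l|$ for every odd $l\ne1$. Define

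$$
\mathcal X=\operatorname{Re}\sum_{l\ne1}\left[\frac{Ag_l}{id_l}-\frac1{id_l}\,\partial_t\frac{Ag_l}{id_l}\right]e^{i(l\theta-\psi)} .
$$

Each time derivative of $A$ or $\nu$ brings a factor $O(h)$. Hence $(\partial_t+\omega\partial_\theta)\mathcal X$ equals the nonresonant part of the perturbation up to $O(h^{7/2})$. The canonical transformation generated by $\mathcal X$ therefore brings the Hamiltonian to

$$
H_0(I)+\tfrac12Ac(I)\cos(\theta-\psi)+\mathcal R,\qquad \|\mathcal R\|_{C^1}\le C\sup A^2+O(h^{7/2})\le Cwh^3, \tag{8}
$$

with $C$ independent of $w$. This transformation is the identity at the junctions, because $A$ vanishes near them.

If the sweep starts at $|y|\ge(\frac12+2\delta)w$, then $|d_1|=|\omega'(s)|\,|\Omega-w\sigma|\ge|\omega'(s)|\delta w$ throughout it. The term $l=1$ can then be removed in the same way. This leaves $\dot I=O(h^3)$ and proves (a).

*Motion near a resonance.* Define $F_{m,s}$ by (8) with $\mathcal R$ omitted. Modulo $2\pi$,

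$$
\psi-\theta=\xi+\pi/4-\Lambda(\sigma-\sigma_m)^2/2 .
$$

The equations of motion are therefore

$$
\frac{d\xi}{d\sigma}=\Theta-Kh\frac{c'(I)}{c(s)}\operatorname{Re}(e^{i\xi}v),\qquad
\frac{dj}{d\sigma}=\alpha(1+\partial_sy_m)-K\frac{c(I)}{c(s)}\operatorname{Im}(e^{i\xi}v),
$$

where

$$
\Theta=\frac{\Omega(y_m+hj,s)-\Omega(y_m,s)}h,\qquad v=\sqrt{\frac\Lambda{2\pi}}\,\beta(\sigma)\,e^{i\pi/4-i\Lambda(\sigma-\sigma_m)^2/2}.
$$

Let $V(\sigma)=\int_{-1/2}^\sigma v\,d\sigma'$. The Fresnel integral and one integration by parts give

$$
|V-\mathbf 1_{\sigma>\sigma_m}|\le\frac C{1+\sqrt\Lambda\,|\sigma-\sigma_m|}+\frac{C}{\delta\sqrt\Lambda}. \tag{9}
$$

Put $K_m=Kc(s+y_m)/c(s)$ and $\zeta=j+K_m\operatorname{Im}(e^{i\xi}V)$. Since $hv=O(h^{1/2})$, the equations become

$$
\frac{d\xi}{d\sigma}=\Theta+O(h^{1/2}),\qquad
\frac{d\zeta}{d\sigma}=\alpha(1+\partial_sy_m)+K_m\operatorname{Re}(e^{i\xi}V)\,\Theta+O(h^{1/2}). \tag{10}
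$$

For complex $\xi$, the real and imaginary parts are understood by analytic continuation. The error terms are analytic and remain $O(h^{1/2})$ after differentiation in $s$. The vector field (10) is bounded on bounded complex sets, uniformly in $w$ and $h$.

The quantities $\Theta-j$, $K_m-K$ and $\partial_sy_m$ are $O(w)$, and so are their $s$-derivatives. The function $V$ does not depend on $s$. By (9) and Gronwall's inequality, solutions lie within $O(w)$ of those of the limiting system, in which these quantities and the error terms vanish and $V=\mathbf 1_{\sigma>\sigma_m}$. The variational equation shows that their derivatives with respect to the initial $s$ are $O(w)$.

The limiting system is the motion $d\xi/d\sigma=j$, $dj/d\sigma=\alpha$, interrupted at $\sigma_m$ by the kick $j\to j-K\sin\xi$. In the variables $(X,P)$, its period map is exactly (5).

Finally, restoring $\mathcal R$ changes (10) by at most $C\|\mathcal R\|_{C^1}/h^2=O(wh)$. Another application of Gronwall's inequality proves (b). ∎

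### 4.3 Classical autoresonance

Let $\Phi$ be the map of one pass, and put $\Delta=I\circ\Phi-I$. Let $\mathcal A=\{a\le I\le b\}$ and $d\lambda=dI\,d\theta/2\pi$, so that $\lambda(\mathcal A)=L$.

**Lemma 4.** For small $w$, and then small $h$:

(a) Orbits starting in $\mathcal A$ stay within $O(h)$ of it. For initial actions in $[a_0,a]\cup[b,I_*]$, $\Delta=O(h)$.

(b) There is a set $\mathcal B\subset\mathcal A$ with $\lambda(\mathcal B)=(1-4\eta)\kappa w$ on which $|\Delta+L|\le3w$.

(c) Everywhere on $\mathcal A$, $\Delta\le(1+3\eta)\kappa w$.

*Proof.* **(a)** Outside $[a+w/5,\,b-w/5]$, Lemma 3(a) bounds the change per sweep by $O(h^2)$. There are $O(h^{-1})$ sweeps, and none can jump across a margin of width $w/5$.

**(b)** Fix $m$ and group the sweeps into blocks of $n_0$. Let $F_i$ be the map $F_{m,s}$ of the $i$th block, and let $D_i$ be its invariant disc from Lemma 2(a). By Lemma 3(b), both $F_{i+1}$ and the true map of the $i$th block differ from $F_i$ by $O(wh)$.

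The true image of $D_i$ therefore lies within $O(wh)$ of $D_{i+1}$. The perimeters are bounded, so an area $O(wh)$ is lost per block. The total loss during the pass is $O(w)$. For small $w$, an area at least $16\mu(1-3\eta)$ in $(X,P)$ stays in the discs throughout.

The discs belonging to different $m$ are disjoint, and there are at least $(1-4\delta)\Lambda/2\pi-1$ of them. Since $dI\,d\theta=h\,dX\,dP$, the surviving points have total measure

$$
\lambda\ge(1-4\delta)(1-3\eta)\kappa w-O(h)\ge(1-4\eta)\kappa w .
$$

For these points, $y$ changes by $O(w^2)+O(h)$, while $s$ decreases by $L-2w+O(h)$. Take a subset of the stated measure.

**(c)** Choose a smooth function $Z(y)$ with $0\le Z'\le1$ such that

- $Z'=\kappa'$ for $|y|\le(\frac12-5\delta)w$, and $Z'\ge\kappa'$ for $|y|\le\frac w2$;
- $Z'=1$ for $\big||y|-\frac w2\big|\le4\delta w$;
- $Z'=0$ for $|y|\ge(\frac12+5\delta)w$.

Group the sweeps into blocks of $n_1$, and denote increments over a block by brackets. Then $[s]=-\alpha hn_1$ and $[I]=[y]+[s]$. We claim that

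$$
[I-Z(y)]\le O(h^2). \tag{11}
$$

There are three cases, according to the initial value of $y$.

*Case 1: $|y|\le(\frac12-3\delta)w$.* Use the coordinates of the nearest resonance. Lemma 3(b) shows that $[y]/h$ differs by $O(w)$ from the increment of $P$ under $\mathcal M^{n_1}$. In particular, $[y]=O(h)$. Lemma 2(b) then gives $(1-\kappa')[y]\le-[s]$, that is, $[I]-\kappa'[y]\le0$.

Also $[I]-[y]=[s]<0$. Hence $[I]-Z'(y)[y]\le0$, because $Z'(y)\in[\kappa',1]$. Taylor's formula gives (11).

*Case 2: $|y|\ge(\frac12+3\delta)w$.* Here $[I]=O(h^2)$, so $[y]>0$. Since $Z$ is nondecreasing, (11) follows.

*Case 3: all other $y$.* Now $[y]=O(h^{1/2})$, so $Z'=1$ between the initial and final values. Thus $[I-Z]=[s]<0$.

Summing (11) over $O(h^{-1})$ blocks gives

$$
\Delta\le\int Z'\,dy+O(h)\le(\kappa'+20\delta)w+O(h)\le(1+3\eta)\kappa w .\qquad∎
$$

The resonances thus carry a known area downward, and no atom rises by much more than is needed to make room for it. Area preservation now determines the motion of nearly all the other atoms.

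**Proof of Theorem 2.** Put $f=\Delta+L\mathbf 1_{\mathcal B}-\kappa w$ on $\mathcal A$. By Lemma 4(a) and area preservation, $\int_{\mathcal A}\Delta\,d\lambda=O(h)$. Lemma 4(b,c) therefore gives

$$
\int f\,d\lambda=-4\eta\kappa wL+O(h),\qquad\int f_+\,d\lambda\le3\eta\kappa wL+3\kappa w^2 .
$$

Take $w\le\eta L/6$. Using $|f|=2f_+-f$, and writing $\|\cdot\|_L$ for the distance to $L\mathbb Z$, we obtain

$$
\int_{\mathcal A}\|\Delta-\kappa w\|_L\,d\lambda\le12\eta L\,\kappa w. \tag{12}
$$

Fix $d\in(0,L)$ and repeat the pass $\lfloor d/\kappa w\rfloor$ times. This number does not depend on $h$. Each iterate of $\mathcal A$ differs from $\mathcal A$ by a set of area $O(h)$. The errors in (12) therefore add, and

$$
\int_{\mathcal A}\|I_{\rm final}-I-d\|_L\,d\lambda\le12\eta Ld+\kappa wL+O(h)\le C\eta
$$

with an absolute constant.

Let $R_{a,b,d}$ be the rotation of $[a,b)$ by $d$, extended by the identity. By Chebyshev's inequality and Lemma 4(a), the final action is within $C\sqrt\eta$ of $R_{a,b,d}(I)$ outside a set of area $C\sqrt\eta$. The exceptional set includes $\{I<a_0\}$ and a neighbourhood of the discontinuity.

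The amplitude of the control is at most $C_1h^{3/2}$, and its duration is at most $C_2h^{-2}$. Take $h=c_0\varepsilon^{2/3}$, with $c_0$ so small that $C_1c_0^{3/2}\le\frac12$ and all the preceding estimates hold for $h\le c_0$. Then $|u|\le\varepsilon/2$ and $T\le C\varepsilon^{-4/3}$ for every $\varepsilon\le1$. As $\eta$ is arbitrary, the theorem holds for $R_{a,b,d}$.

This rotation exchanges two adjacent intervals. The cases $a=0$ and $b=I_*$ follow by approximation in measure. Every restacking is a finite product of such exchanges.

The property in the theorem passes to finite products. Indeed, exceptional sets keep their areas under the flow, and each exchange is locally a translation away from finitely many points. Lemma 1 converts the resulting $u$ into a phase modulation of the same duration. ∎

**Proof of Corollary 1.** Approximate $\rho$ by a step function on equal intervals, and sort its values. This gives a restacking $R$ with $\|\rho\circ R^{-1}-\rho^*\|_{L^1}<\eta/3$. Construct $u$ for $R$ as above, with a tolerance $\eta'$.

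The ensemble may be singular in phase space, so we precede this control by a delay $t_0\in[0,6\pi]$ during which $u=0$. Every period in $\mathcal W$ is at most $6\pi$. Averaged over $t_0$, the ensemble therefore has density at most $\rho(I)/\pi$ with respect to $dI\,d\theta$ on $\mathcal W$.

For small $\eta'$, some delay thus gives the exceptional set probability less than $\eta/3$. After applying Lemma 1, all other atoms from $\mathcal W$ end within $2\eta'$ of $R(I)$. This proves (3) when $\eta'$ is small enough.

A stationary ensemble in $\mathcal W$ has density $\rho(I)/2\pi$. No set of area $2\pi I_c$ then contains more than $\int_0^{I_c}\rho^*$ of it, which is the upper bound.

Finally, if $\rho\ne\rho^*$, there are $I_1<I_2$ with $\int_0^{I_1}\rho^*>\int_0^{I_2}\rho$. For small $\eta$, (3) requires a fixed fraction of the atoms to cross from $I\ge I_2$ to $I\le I_1$. If $\rho$ is bounded, these atoms occupy an area bounded below, and Theorem 1(a) applies. ∎

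**Example.** The classical ensemble of [1] has $x=0$ and a Gaussian momentum with mean 2 and standard deviation 0.2. Half of it lies above the separatrix. The shells with $1.62<p<1.9987$ lie in $\mathcal W$ and contain more than 46% of the atoms. Their area is about 6.76, while that of $\{H_0<0\}$ is about 6.78.

Hence more than 46% of this ensemble can be placed in the lower half of the well, also at the amplitude $\varepsilon=0.05$ used in [1]. The 28% reported there concerns a quantum packet with the same mean momentum. For an ensemble with an action density whose support lies in $\mathcal W$ and occupies less area than the target, the efficiency is arbitrarily close to 100%.

### 4.4 Quantum autoresonance

Quantize (1) on the circle by $\hat p=-i\hbar_{\rm eff}\,\partial_x$.

**Corollary 2.** Suppose that the Wigner measures of a family of initial states converge, as $\hbar_{\rm eff}\to0$, to an ensemble as in Corollary 1. Fix $\varepsilon$ and the modulation provided by that corollary. For every $I_c\le I_*$,

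$$
\liminf_{\hbar_{\rm eff}\to0}\operatorname{Prob}\{\hat H_0\le H_0(I_c)\text{ at time }T\}\ge\int_0^{I_c}\rho^*\,dI-\eta .
$$

*Proof.* The potential is smooth, and $T$ is fixed. By Egorov's theorem [15], the Wigner measure at time $T$ is the image of the initial one under $\Phi_T$. For smooth compactly supported $\chi$, the operator $\chi(\hat H_0)$ has principal symbol $\chi(H_0)$, so its expectation converges to the classical one. Let $\chi\ge0$ increase to the indicator of $(-2,H_0(I_c))$, and use (3). ∎

## 5. Conclusion

Phase modulation of one weak running wave can reorder the energy shells in $\mathcal W$ at will, and so attains Gardner's limit for stationary ensembles there. The optimal time is of order $\varepsilon^{-4/3}$, with no logarithmic correction. Adiabatic modulation is slower by a factor of order at least $\varepsilon^{-1/6}$.

The result has three limits. The constants are not explicit, so we claim no gain in time at a particular amplitude such as $\varepsilon=0.05$. The rapid phase dither of Lemma 1 has no specified bandwidth, although it is unnecessary if the amplitude $u(t)$ in (2) can be set directly. The quantum statement is not uniform in $\varepsilon$. Whether untrapped atoms can be brought across the separatrix at the optimal rate remains open.
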